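\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{Long-time behavior of a planar viscous fluid carrying\\ infinitely many rigid bodies: large data and effective viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
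\maketitle

\begin{abstract}
We consider the two-dimensional Navier--Stokes equations coupled with the free motion of smooth rigid bodies. There may be infinitely many bodies, occupying a positive fraction of the plane. We prove that they never collide, that the velocity decays at the rate of the heat equation, and that their relative positions converge. This holds for arbitrarily large initial data if the bodies are far enough apart, and for small data at any concentration.

When the initial configuration is stationary and ergodic, we also identify the leading term. Almost surely, it is the fundamental solution of the Stokes system with the effective density and the effective viscosity of the suspension. In the isotropic case every body drifts like $P\log t/(8\pi\bar\mu)$, where $P$ is the total impulse and $\bar\mu$ the effective viscosity. The main tool is an identity for the material derivative of the resolvent of the moving fluid-structure operator.
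\end{abstract}

\section{Introduction}

We study a finite or countable family of rigid bodies $(B_i(t))_{i\in I}$ moving freely in a viscous incompressible fluid that fills the rest of the plane:
\begin{align}
\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla \mathsf p=0,\qquad \divg u=0&\quad\text{in }\cF(t),\label{eq:NS}\\
u=h_i'+\theta_i'\,(x-h_i)^\perp&\quad\text{on }\partial B_i(t),\\
m_ih_i''=-\int_{\partial B_i(t)}\Sigma n\,d\sigma,\qquad
\mathcal J_i\theta_i''=-\int_{\partial B_i(t)}(x-h_i)^\perp\cdot\Sigma n\,d\sigma.&\label{eq:Newton}
\end{align}
Here $S(t)=\bigcup_iB_i(t)$ and $\cF(t)=\R^2\setminus S(t)$. The fluid has unit density and unit viscosity. Its stress is $\Sigma=2D(u)-\mathsf p\,\mathrm{Id}$, where $D(u)$ is the symmetric part of $\nabla u$, and the normal $n$ points out of the fluid. The body $B_i$ has center of mass $h_i$, angle $\theta_i$, mass $m_i$ and inertia $\mathcal J_i$. It is a rigid copy of one of finitely many reference bodies. Each of these is the closure of a smooth, bounded, simply connected domain and has a constant positive density. We extend $u$ to $S$ by the velocities of the bodies and write $\rho$ for the density of the mixture. The \emph{gap} of a configuration is $\inf_{i\ne j}\operatorname{dist}(B_i,B_j)$.

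\medskip

For a single disk, global solutions were constructed by Takahashi and Tucsnak \cite{TT}. Ervedoza, Hillairet and Lacave \cite{EHL} obtained decay estimates and a leading term for the linearized system, and decay for small solutions of the nonlinear one. Ferriere and Hillairet \cite{FH} removed the smallness assumption and proved the local stability of small Lamb--Oseen vortices. They left open the leading term of finite-energy solutions. These works, like \cite{EMT} in three dimensions, use a frame attached to the body, in which the linearized operator does not depend on time. No such frame exists for two bodies or more. For several disks in the plane, the Cauchy problem and collisions are studied in \cite{Sab}. Finitely many bodies in a bounded container are shown to come to rest in \cite{BFRZ}.

Once the bodies occupy a positive fraction of the plane, they should alter the way momentum diffuses. For a \emph{given} random configuration and steady Stokes flow, Duerinckx and Gloria \cite{DG21,DG22} proved homogenization to a fluid with an effective viscosity; see \cite{GVH} for its dilute expansion. Macroscopic evolution equations are derived formally in \cite{LSP} and are the subject of \cite{Khr}. The dynamical derivations in \cite{HS,Due,FRZ} concern vanishing volume fractions, and \cite{Due} describes the coupling of homogenization with the motion of the particles as open. We do not know of any earlier result on the long-time behavior of \eqref{eq:NS}--\eqref{eq:Newton} at positive volume fraction.

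\medskip

We describe the initial velocity through the impulse that produces it from rest. Call a vector field \emph{admissible} if it is divergence-free in $\R^2$ and rigid on each body. Given $\cI\in L^2(\R^2)$, let $u_0$ be the admissible field in $L^2$ such that
\begin{equation}\label{eq:data}
\int\rho\,u_0\cdot\varphi=\int\cI\cdot\varphi\qquad\text{for all admissible }\varphi\in L^2 .
\end{equation}
Any admissible $u_0\in L^2$ is obtained with $\cI=\rho u_0$. Weak solutions are defined in Section~\ref{sec:spaces}. Our first result makes no assumption on the arrangement of the bodies other than a lower bound on the gap.

\begin{theorem}\label{thm:decay}
For $q\in(1,2)$ and $\delta>0$ there exist $C_q>0$, $q_\delta\in(1,2)$ and $M_{q,\delta}>0$ with the following property. Let the initial gap be at least $\delta$, let $\|\cI\|_{L^q}+\|\cI\|_{L^2}\le M$, and assume one of the two conditions
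\[
\mathrm{(a)}\quad \delta\ge C_q\exp(C_qM^2),\qquad\qquad
\mathrm{(b)}\quad q<q_\delta\ \text{ and }\ M\le M_{q,\delta}.
\]
Then \eqref{eq:NS}--\eqref{eq:data} has a global weak solution, and the gap of any weak solution stays above $\delta/2$. Every global weak solution satisfies, for $t>0$ and $2\le r<\infty$,
\begin{equation}\label{eq:rates}
\|u(t)\|_{L^r}\le C_r\,t^{\frac1r-\frac1q},\qquad
\|\nabla u(t)\|_{L^2}\le C\,t^{-\frac1q},\qquad
\frac1t\int_t^{2t}\|u\|_{L^\infty}\le C\,t^{-\frac1q}.
\end{equation}
Moreover, all the angles $\theta_i(t)$ and all the differences $h_i(t)-h_j(t)$ converge as $t\to\infty$.
\end{theorem}

The constants do not depend on the number of bodies or on their positions. Condition (a) allows data of any size and a positive volume fraction. It is void for one body. For one disk we thus recover the rates of \cite[Theorem 1.1]{FH}, with the velocity of the disk controlled in time average. Condition (b) allows every concentration at which the bodies are uniformly separated.

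\medskip

Suppose next that the initial configuration is random. We assume that its law is invariant and ergodic under translations and that its gap is at least $\delta$. Periodic arrays and the usual hard-core processes are examples. Let $\bar\rho=\E[\rho]$, and let $\bar{\mathbb A}$ be the effective viscosity of \cite{DG21,DG22}, recalled in \eqref{eq:Abar}. For $P\in\R^2$, let $\bar U$ solve
\[
\bar\rho\,\partial_t\bar U-\divg\big(2\bar{\mathbb A}D(\bar U)\big)+\nabla\bar{\mathsf p}=0,\qquad\divg\bar U=0,
\]
with the initial impulse $P$ concentrated at the origin. Write $\mathsf a(\xi)=2\bar{\mathbb A}\mathsf e_\xi:\mathsf e_\xi$, where $\mathsf e_\xi$ is the symmetric part of $\xi^\perp\otimes\xi/|\xi|$. Then
\begin{equation}\label{eq:Ubar}
\bar U(t,x)=\frac1{4\pi^2\bar\rho}\int_{\R^2}e^{ix\cdot\xi-t\mathsf a(\xi)/\bar\rho}\,\frac{(P\cdot\xi^\perp)\,\xi^\perp}{|\xi|^2}\,d\xi .
\end{equation}
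In particular $\bar U(t,0)=\mathbb MP/t$, with
\[
\mathbb M=\frac1{8\pi^2}\int_{\mathbb S^1}\frac{\xi^\perp\otimes\xi^\perp}{\mathsf a(\xi)}\,d\sigma(\xi).
\]
If the law is also invariant under rotations, then $\bar{\mathbb A}=\bar\mu\,\mathrm{Id}$ and $\mathbb M=(8\pi\bar\mu)^{-1}\mathrm{Id}$.

\begin{theorem}\label{thm:profile}
The following holds for almost every initial configuration. Let $\cI\in L^1\cap L^2$ satisfy the assumptions of Theorem~\ref{thm:decay} for some $q$, and set $P=\int\cI$. Then every global weak solution satisfies
\begin{align}
&\lim_{t\to\infty}t^{1-\frac1r}\|u(t)-\bar U(t)\|_{L^r}=0&&\text{for all }r\in[2,\infty),\label{eq:profile}\\
&\lim_{t\to\infty}\frac{h_i(t)}{\log t}=\mathbb MP&&\text{for all }i\in I.\label{eq:drift}
\end{align}
If $P\ne0$, the share of the kinetic energy carried by the bodies tends to $\E[\rho\mathbf 1_S]/\bar\rho$.

The limits \eqref{eq:profile}--\eqref{eq:drift} also hold, with $\bar\rho=1$ and $\bar{\mathbb A}=\mathrm{Id}$, for every deterministic configuration such that $|S(0)\cap B(0,L)|=o(L^2)$.
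\end{theorem}

The exceptional set does not depend on $\cI$, so one may choose a body and kick it. When $P\neq0$, all the bodies then leave to infinity at the same logarithmic pace, and the trajectory of any one of them reveals $\mathbb MP$. At volume fraction $\phi$ we have $\bar{\mathbb A}\ge(1-\phi)^{-1}\mathrm{Id}$, so the leading term differs from that of the pure fluid. For one disk and $u_0\in L^1$ we have $P=(m_1-\pi)h_1'(0)$. The last assertion then shows that the leading term found in \cite{EHL} for the linearized system is also that of the nonlinear system.

We do not treat large data at high concentration, and we do not prove uniqueness; the statements apply to all weak solutions. The restriction to finite energy is essential to our argument. A vortex with nonzero circulation strains the suspension by a fixed amount on ever larger regions, whereas in our regime the arrangement of the bodies eventually freezes.

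\medskip

The proofs take place in the laboratory frame. We apply to $u(t)$ the resolvent of the fluid-structure operator $A(t)$ of the \emph{current} configuration, and we compute the material derivative of the result. Convection and the motion of all the bodies combine into one trilinear term. We bound it through a higher integrability estimate of Meyers type \cite{Mey} that is uniform in the configuration. This term then controls both a negative norm of $u$ and its Dirichlet norm. The first control replaces the estimate on $A^{-\mu}u$ used in \cite{GM,FH}. The second is related to Desjardins' estimates for fluids with variable viscosity \cite{Des}. Together they make a H\"older seminorm of $u$ integrable in time, which keeps the bodies apart.

The same identity compares the Laplace transform of $u$ with the resolvent of $A(0)$. We therefore only need to homogenize the initial configuration, and never need the law of the later ones. That homogenization governs large times is familiar from equations with periodic coefficients, see for instance \cite{DZ}.

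Section~\ref{sec:prelim} introduces the function spaces and the elliptic estimates. Section~\ref{sec:decay} contains the resolvent identity and the proof of Theorem~\ref{thm:decay}. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:profile}. Three auxiliary lemmas are proved in the appendices.

\section{Preliminary constructions and technical lemmas}\label{sec:prelim}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, $\|\cdot\|=\|\cdot\|_2$, and $(\nabla v)_{jk}=\partial_kv_j$. In this section the configuration has gap at least $\delta$. Constants depend only on $\delta$, on the reference bodies and on the exponents involved.

\subsection{Function spaces and weak solutions}\label{sec:spaces}

Let $\cH$ and $\cV$ be the spaces of admissible fields in $L^2$ and in $H^1$. We set
\[
\langle v,w\rangle=\int\rho\,v\cdot w,\qquad |v|_\rho^2=\langle v,v\rangle,\qquad a(v,w)=2\int D(v):D(w).
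\]
For divergence-free $v$ we have $a(v,v)=\|\nabla v\|^2$.

Divergence-free fields can be made admissible by local corrections. Let $v$ be divergence-free in $B_i$. Subtract its $L^2(B_i)$-projection on the rigid fields, and write the difference as $\nabla^\perp\Phi$ with $\Phi$ of zero mean. Extend $\Phi$ by a Sobolev extension operator attached to the reference body, with support in the open $\frac12\min(\delta,1)$-neighborhood of $B_i$. Let $\cE_iv$ be $\nabla^\perp$ of this extension. It depends only on $D(v)|_{B_i}$, and $D(\cE_iv)=D(v)$ on $B_i$. By the inequalities of Poincar\'e and Korn,
\begin{equation}\label{eq:ext}
\|\cE_iv\|\le C\|v\|_{L^2(B_i)},\qquad\|\cE_iv\|_{W^{1,m}}\le C\|D(v)\|_{L^m(B_i)}\quad(1<m<\infty),
\end{equation}
and $\cE_i$ is bounded on $H^2$. The supports are disjoint, so
\[
\Pi v=v-\sum_i\cE_iv
\]
is a projection of the divergence-free fields onto the admissible ones.

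With $Z$ running over the unit squares of a grid, let
\[
\|F\|_{2,m}^2=\sum_Z\|F\|_{L^m(Z)}^2,\qquad\cX^m=\{v\in L^2:\ \|\nabla v\|_{2,m}<\infty\}.
\]
Note that $\|F\|_{2,4/3}\le\min(\|F\|,\|F\|_{4/3})$. By mollifying and applying $\Pi$, we see that $\cV\cap H^2$ is dense in $\cH$, and in the admissible fields of $\cX^m$ for $1<m<\infty$.

\medskip

A \emph{weak solution} on $[0,T]$ consists of Lipschitz functions $h_i,\theta_i$, with gap bounded below on $[0,T]$, and a field $u\in L^2(0,T;H^1)$ with the following properties. It is weakly continuous with values in $L^2$, divergence-free, and equal to $h_i'+\theta_i'(x-h_i)^\perp$ on $B_i(t)$ for almost every $t$. Moreover, with $\Dt=\partial_t+u\cdot\nabla$,
\begin{equation}\label{eq:weak}
\langle u,\varphi\rangle(t)-\langle u,\varphi\rangle(0)=\int_0^t\big(\langle u,\Dt\varphi\rangle-a(u,\varphi)\big)\,ds\qquad(0\le t\le T)
\end{equation}
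for every $\varphi\in L^2(0,T;H^1)\cap H^1(0,T;L^2)$ that is admissible at each time. No energy inequality is assumed. Observe that $|h_i'|+|\theta_i'|\le C\|u\|$, uniformly in $i$.

On short time intervals we use a change of variables in the spirit of \cite{IW}. Suppose that all the $(h_i,\theta_i)$ are within a small distance $c(\delta)$ of their values in a base configuration. The displacement of the $i$-th body is the time-one flow of a small rigid field. Cut off the stream functions of these fields in disjoint neighborhoods of the bodies, and let $\Theta$ be the time-one flow of the sum. This diffeomorphism preserves area and is the prescribed rigid displacement near each body. It is smooth in $x$ and in the parameters, with uniform bounds. The map
\[
\cT\varphi=(\nabla\Theta\,\varphi)\circ\Theta^{-1}
\]
is an isomorphism of $L^2$, $H^1$ and $H^2$. It sends the admissible fields of the base configuration onto those of the displaced one. In particular, a weak solution satisfies $u(t)\in\cH$ for every $t$.

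\begin{lem}\label{lem:exist}
For $u_0\in\cH$ there is a weak solution with initial velocity $u_0$ on an interval $[0,\tau]$. The time $\tau>0$ depends only on $\delta$ and on an upper bound for $\|u_0\|$.
\end{lem}

The proof is a Galerkin argument, given in Appendix~\ref{app:tech}.

\subsection{The fluid-structure operator and a gradient estimate}

Let $A$ be the nonnegative self-adjoint operator on $(\cH,\langle\cdot,\cdot\rangle)$ associated with the closed form $a$ on $\cV$. For $\lambda>0$ and $g\in L^2$, not necessarily admissible, define $\psi=R_\lambda g\in\cV$ by
\[
\lambda\langle\psi,\varphi\rangle+a(\psi,\varphi)=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in\cV .
\]
The operator $R_\lambda$ is symmetric and equals $(\lambda+A)^{-1}$ on $\cH$. We have
\begin{equation}\label{eq:res0}
\lambda|\psi|_\rho\le|g|_\rho,\qquad|g-\lambda\psi|_\rho\le|g|_\rho,\qquad\|\nabla\psi\|\le\lambda^{-1/2}|g|_\rho .
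\end{equation}

Let $\dot H$ be the Hilbert space of divergence-free fields with gradient in $L^2$, modulo constants, with scalar product $a$. Let $\dot\cV$ be the closed subspace of admissible fields, and $\mathsf N$ the orthogonal projection onto it. Compactly supported fields are dense in $\dot H$ and $\Pi$ is bounded on $\dot H$, so $\cV$ is dense in $\dot\cV$. We say that $p\in(2,\infty)$ is \emph{good for $\delta$} if
\[
\|\nabla\mathsf Nv\|_p\le C\|\nabla v\|_p\qquad(v\in\dot H),
\]
with one constant for all configurations of gap at least $\delta$. By interpolation, every exponent between $2$ and a good one is good.

\begin{lem}\label{lem:good}
Every $\delta>0$ has a good exponent in $(2,4)$. Every $p\in(2,\infty)$ is good for some $\delta_p<\infty$.
\end{lem}

We prove this in Appendix~\ref{app:good}. It has the following consequence.

\begin{prop}\label{prop:grad}
Let $p$ be good for $\delta$, and set $p_*=\min(p,4)$. Suppose that $v\in\cV$ and $f\in L^2$ satisfy
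\begin{equation}\label{eq:steady}
a(v,\varphi)=\int f\cdot\varphi\qquad\text{for all }\varphi\in\cV .
\end{equation}
Then
\begin{align}
\|\nabla^2v\|_{L^2(\cF)}+\|\nabla v\|_{2,4}&\le C(\|\nabla v\|+\|f\|),\label{eq:H2}\\
\|\nabla v\|_p&\le C\|\nabla v\|^{\frac2p}\|f\|^{1-\frac2p},\label{eq:Lp}\\
\|\nabla v\|_4&\le C\|\nabla v\|^{\frac2{p_*}}\|f\|^{1-\frac2{p_*}}+C\|\nabla v\|^{\frac12}\|f\|^{\frac12}.\label{eq:L4}
\end{align}
\end{prop}

\begin{proof}
In $\cF$, the field $v$ solves the Stokes system with force $f$ and rigid boundary values. For a unit square $Z$, let $Z^+$ be a neighborhood of fixed size that contains all the bodies meeting $Z$. Local regularity up to the boundary \cite[Chapter IV]{Galdi} gives
\[
\|\nabla^2v\|_{L^2(Z\cap\cF)}\le C\big(\|\nabla v\|_{L^2(Z^+)}+\|f\|_{L^2(Z^+)}\big).
\]
Since $\nabla v$ is constant on each body, the Gagliardo--Nirenberg inequality yields, for $2\le r<\infty$,
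\begin{equation}\label{eq:loc}
\|\nabla v\|_{L^r(Z)}\le C\|\nabla v\|_{L^2(Z^+)}+C\|\nabla v\|_{L^2(Z^+)}^{\frac2r}\|f\|_{L^2(Z^+)}^{1-\frac2r}.
\end{equation}
Summing over $Z$ proves \eqref{eq:H2}. It also proves \eqref{eq:Lp} and \eqref{eq:L4} when $\|f\|\ge\|\nabla v\|$.

Assume now that $\|f\|\le\|\nabla v\|$. For divergence-free $\varphi\in H^1$, \eqref{eq:ext} gives
\[
\int f\cdot\varphi=a(v,\Pi\varphi)+\int f\cdot(\varphi-\Pi\varphi)\le C\|\nabla v\|\,\|\nabla\varphi\|.
\]
Hence there is $v_0\in\dot H$ with $a(v_0,\varphi)=\int f\cdot\varphi$ for all such $\varphi$, and $\|\nabla v_0\|\le C\|\nabla v\|$. It solves the Stokes system in the whole plane, so $\|\nabla^2v_0\|\le\|f\|$. Since $v-v_0$ is orthogonal to $\cV$, we have $v=\mathsf Nv_0$. The Gagliardo--Nirenberg inequality for $\nabla v_0$ now gives \eqref{eq:Lp}.

If $p\ge4$, \eqref{eq:L4} follows by interpolation. If $p<4$, \eqref{eq:loc} gives $\|\nabla v\|_{L^4(Z)}\le C(\|\nabla v\|_{L^p(Z^+)}+\|f\|_{L^2(Z^+)})$. Thus $\|\nabla v\|_4\le C(\|\nabla v\|_p+\|f\|)$, which implies \eqref{eq:L4}.
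\end{proof}

For a pair $(v,f)$ as in \eqref{eq:steady}, the reaction of the constraints is the linear form
\begin{equation}\label{eq:reaction}
\cR_v(\varphi)=\int f\cdot\varphi-a(v,\varphi).
\end{equation}
By \eqref{eq:H2} it is continuous on $\cX^{4/3}$. By density, it vanishes on the admissible fields of that space.

We shall use Morrey's inequality in the two forms
\begin{equation}\label{eq:Morrey}
|v(x)-v(y)|\le C\|\nabla v\|_p|x-y|^{1-\frac2p},\qquad
\|v\|_\infty\le C\big(\ell^{-1}\|v\|+\ell^{1-\frac2p}\|\nabla v\|_p\big)\quad(\ell>0).
\end{equation}
Apply Proposition~\ref{prop:grad} to $R_\lambda g$, with $f=\rho(g-\lambda R_\lambda g)$, and take $\ell=\lambda^{-1/2}$. This gives
\begin{equation}\label{eq:res}
\|\nabla R_\lambda g\|_p\le C\lambda^{-\frac1p}\|g\|,\qquad\|R_\lambda g\|_\infty\le C\lambda^{-\frac12}\|g\|.
\end{equation}

\section{Decay of finite-energy solutions}\label{sec:decay}

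In the first two subsections, $u$ is a weak solution on $[0,T]$ whose gap stays above $\delta$, and $p$ is good for $\delta$. The spaces and operators of Section~\ref{sec:prelim} refer to the configuration at the current time.

\subsection{The resolvent along the flow}

The material derivative of an admissible field is not admissible. We first build a field with the same defect. Fix a time at which $u\in\cV$, and let $\psi\in\cX^4$ be admissible, with angular velocity $\omega_i$ on $B_i$. With $\mathbb P$ the Leray projector of $\R^2$, set
\[
z_0=(\mathrm{Id}-\mathbb P)(u\cdot\nabla\psi),\qquad
z[\psi]=z_0-\sum_i\cE_i\big(z_0+\theta_i'\omega_i\,(x-h_i)\big).
\]
We have $\divg z_0=\operatorname{tr}(\nabla\psi\nabla u)$, which equals $-2\theta_i'\omega_i$ on $B_i$. So the argument of $\cE_i$ is divergence-free there, and
\begin{equation}\label{eq:zdef}
\divg z[\psi]=\operatorname{tr}(\nabla\psi\nabla u)\ \text{ in }\R^2,\qquad D(z[\psi])=-\theta_i'\omega_i\,\mathrm{Id}\ \text{ in }B_i .
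\end{equation}
Moreover, for $2<r\le4$,
\begin{equation}\label{eq:z}
\|\nabla z[\psi]\|_{\frac43}\le C\|\nabla u\|\,\|\nabla\psi\|_4,\qquad
\|z[\psi]\|\le C\|\nabla u\|\,\|\nabla\psi\|,\qquad
\|z[\psi]\|\le C\|u\|_{H^1}\|\nabla\psi\|_r .
\end{equation}
For $z_0$, the first bound is the Calder\'on--Zygmund inequality and the third is H\"older's. The second is Wente's inequality \cite{Wente,CLMS}: if $F,G\in L^2(\R^2)$ are divergence-free and curl-free respectively, then $\|F\cdot G\|_{\dot H^{-1}}\le C\|F\|\|G\|$. It applies because $\divg z_0=\sum_k\partial_k\psi\cdot\nabla u_k$. The corrections obey the same bounds, by \eqref{eq:ext} and because $\sup_i|\omega_i|\le C\|\nabla\psi\|_r$ for every $r\ge2$.

\begin{prop}\label{prop:identity}
Let $\lambda>0$ and $\eta_\lambda(t)=R_\lambda u(t)$. Then $\eta_\lambda\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ and
\begin{equation}\label{eq:identity}
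\Dt\eta_\lambda=\lambda\eta_\lambda-u+\cQ_\lambda,
\end{equation}
where $\cQ_\lambda\in L^2(0,T;L^2)$ satisfies the following bound. For almost every $t$ and every $g\in L^2$, with $\eta=\eta_\lambda$ and $\psi=R_\lambda g$,
\begin{equation}\label{eq:Q}
|\langle\cQ_\lambda,g\rangle|\le C\Big(\|\nabla u\|\,\|\nabla\eta\|_4\|\nabla\psi\|_4+\|u-\lambda\eta\|\,\|z[\psi]\|+\|g-\lambda\psi\|\,\|z[\eta]\|\Big).
\end{equation}
\end{prop}

\begin{proof}
The statement is local in time. We may therefore use a single family $\Theta(t),\cT(t)$, based at the configuration of some time $t_0$. The field $b=\partial_t\Theta\circ\Theta^{-1}$ is divergence-free, bounded with all its space derivatives, and equal to $u$ on $S(t)$.

\emph{Step 1: regularity in time.} For $\varphi\in\cV(t_0)$ we have $(\partial_t+b\cdot\nabla)\cT\varphi=\cT\varphi\cdot\nabla b$. By \eqref{eq:weak}, the derivative of $\langle u,\cT\varphi\rangle$ is bounded by $C(\|u\|_{H^1}+\|u\|_4^2)\|\varphi\|_{H^1}$. The factor in parentheses is in $L^2(0,T)$, by Ladyzhenskaya's inequality. The bilinear form $\lambda\langle\cT\varphi,\cT\varphi'\rangle+a(\cT\varphi,\cT\varphi')$ is coercive on $\cV(t_0)$ and Lipschitz in time. Hence $\cT^{-1}\eta$ is $H^1$ in time with values in $\cV(t_0)$. It follows that $(\partial_t+b\cdot\nabla)\eta\in L^2_tH^1_x$, and that $\eta$ has the stated regularity. By \eqref{eq:H2}, $\eta$ is also bounded in $H^2(\cF(t))\cap\cX^4$. We define $\cQ_\lambda$ by \eqref{eq:identity}.

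\emph{Step 2: material derivatives.} Let $\psi$ be either $\eta$ or $\cT\varphi$ with $\varphi\in\cV(t_0)\cap H^2$. Write
\[
\Dt\psi=(\partial_t+b\cdot\nabla)\psi+(u-b)\cdot\nabla\psi .
\]
The first term is in $H^1$. The second is in $L^2$, vanishes in $S$, and has zero trace on $\partial\cF$. Its gradient in $\cF$ belongs to $L^2+L^{4/3}$. Thus $\Dt\psi\in\cX^{4/3}$ for almost every $t$. Its divergence is $\operatorname{tr}(\nabla\psi\nabla u)$, and on $B_i$ it is the sum of a rigid field and $-\theta_i'\omega_i(x-h_i)$. Comparing with \eqref{eq:zdef}, we obtain that
\begin{equation}\label{eq:adm}
\Dt\psi-z[\psi]\ \text{ is an admissible field of }\cX^{4/3}.
\end{equation}

\emph{Step 3: differentiating the equation.} Take $\psi=\cT\varphi$ as above. We claim that
\begin{gather*}
\frac d{dt}a(\eta,\psi)=a(\Dt\eta,\psi)+a(\eta,\Dt\psi)-\Gamma(\eta,\psi),\\
\Gamma(\eta,\psi)=2\int\big(D(\eta):\nabla\psi\nabla u+D(\psi):\nabla\eta\nabla u\big).
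\end{gather*}
With $b$ in place of $u$, both in $\Dt$ and in $\Gamma$, this follows from the change of variables $\Theta$. The difference between the two right-hand sides is $2\int_\cF(u-b)\cdot\nabla\big(D(\eta):D(\psi)\big)$. It vanishes because $u-b$ is divergence-free and zero on $\partial\cF$. In the same way, $\frac d{dt}\langle\eta,\psi\rangle=\langle\Dt\eta,\psi\rangle+\langle\eta,\Dt\psi\rangle$.

Now differentiate $\lambda\langle\eta,\psi\rangle+a(\eta,\psi)=\langle u,\psi\rangle$ and use \eqref{eq:weak}. The terms containing $\Dt\psi$ add up to $\cR_\eta(\Dt\psi)$, where $\cR_\eta$ is given by \eqref{eq:reaction} with $f=\rho(u-\lambda\eta)$. By \eqref{eq:adm} this equals $\cR_\eta(z[\psi])$. Therefore
\begin{equation}\label{eq:step3}
\lambda\langle\Dt\eta,\psi\rangle+a(\Dt\eta,\psi)=-a(u,\psi)+\cR_\eta(z[\psi])+\Gamma(\eta,\psi).
\end{equation}
For almost every $t$ this holds for all $\varphi$ in a countable dense set. Both sides are continuous in $\psi\in\cX^4$. So \eqref{eq:step3} holds for every admissible $\psi\in\cX^4$.

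\emph{Step 4: conclusion.} Take $\psi=R_\lambda g$ in \eqref{eq:step3}, and define $\cR_\psi$ with $f=\rho(g-\lambda\psi)$. The left-hand side is $\langle\Dt\eta,g\rangle-\cR_\psi(\Dt\eta)$, and $\cR_\psi(\Dt\eta)=\cR_\psi(z[\eta])$ by \eqref{eq:adm}. Also $a(u,\psi)=\langle u,g-\lambda\psi\rangle=\langle u-\lambda\eta,g\rangle$, since $R_\lambda$ is symmetric. We arrive at
\[
\langle\cQ_\lambda,g\rangle=\Gamma(\eta,\psi)+\cR_\eta(z[\psi])+\cR_\psi(z[\eta]).
\]
H\"older's inequality and the first bound in \eqref{eq:z} give \eqref{eq:Q}.
\end{proof}

\subsection{Energy estimates}

Set $E=|u|_\rho^2$ and
\[
G_\lambda=\langle u,\eta_\lambda\rangle=\lambda|\eta_\lambda|_\rho^2+\|\nabla\eta_\lambda\|^2,\qquad
H_\lambda=\lambda(E-\lambda G_\lambda)=\big\langle\lambda A(\lambda+A)^{-1}u,u\big\rangle .
\]
The quantity $G_\lambda$ is a negative norm of $u$, while $H_\lambda$ increases to $\|\nabla u\|^2$ as $\lambda\to\infty$. Let
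\[
\kappa=\|\nabla u\|^{p_*/2}+\|\nabla u\|^2,\qquad K=\int_0^T\kappa\,dt .
\]

\begin{lem}\label{lem:ineq}
The functions $E$, $G_\lambda$ and $H_\lambda$ are absolutely continuous, $E'=-2\|\nabla u\|^2$, and
\begin{equation}\label{eq:GH}
G_\lambda'+|u-\lambda\eta_\lambda|_\rho^2\le C\kappa\,G_\lambda,\qquad
H_\lambda'+\lambda^2|u-\lambda\eta_\lambda|_\rho^2\le C\kappa\,H_\lambda,
\end{equation}
with $C$ independent of $\lambda$.
\end{lem}

\begin{proof}
Write $\eta=\eta_\lambda$ and $w=u-\lambda\eta=A\eta$. We test \eqref{eq:weak} with $\eta$, use \eqref{eq:identity}, and note that $\langle u,w\rangle=a(u,\eta)$. This gives
\begin{equation}\label{eq:Gprime}
G_\lambda'=-2a(u,\eta)+\langle\cQ_\lambda,u\rangle .
\end{equation}
By \eqref{eq:Q} with $g=u$, \eqref{eq:z} and \eqref{eq:L4},
\begin{equation}\label{eq:Qu}
|\langle\cQ_\lambda,u\rangle|\le C\|\nabla u\|\Big(\|\nabla\eta\|^{\frac4{p_*}}\|w\|^{2-\frac4{p_*}}+\|\nabla\eta\|\,\|w\|\Big)\le|w|_\rho^2+C\kappa\|\nabla\eta\|^2 .
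\end{equation}
Since $\lambda\|\nabla\eta\|\le\|\nabla u\|$, the first inequality shows that $\lambda|\langle\cQ_\lambda,u\rangle|\le C\|\nabla u\|^2(\|\nabla\eta\|+\|w\|)$. The last factor is bounded for $\lambda\ge1$ and tends to $0$ as $\lambda\to\infty$. Multiply \eqref{eq:Gprime} by $\lambda$, integrate in time and let $\lambda\to\infty$. Dominated convergence gives the energy identity, and then
\[
H_\lambda'=-2\lambda\,a(u,w)-\lambda^2\langle\cQ_\lambda,u\rangle .
\]
By the spectral theorem,
\[
a(u,\eta)\ge|w|_\rho^2,\qquad\lambda\,a(u,w)\ge\lambda^2|w|_\rho^2,\qquad\lambda^2\|\nabla\eta\|^2\le H_\lambda .
\]
Together with \eqref{eq:Qu} and $\|\nabla\eta\|^2\le G_\lambda$, this proves \eqref{eq:GH}.
\end{proof}

\begin{prop}\label{prop:decay}
Let $q\in(1,2)$, $\beta=\frac1q-\frac12$ and $\|\cI\|_q+\|\cI\|\le M$. For $0<t\le T$ and $\lambda>0$,
\begin{gather}
\|u(t)\|\le Ce^{CK}M(1+t)^{-\beta},\qquad\|\nabla\eta_\lambda(t)\|\le Ce^{CK}M\lambda^{\beta-\frac12},\label{eq:d1}\\
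t^{\frac12}\|\nabla u(t)\|+t^{-\frac1p}\int_t^{\min(2t,T)}\|\nabla u\|_p+t^{-\frac12}\int_t^{\min(2t,T)}\|u\|_\infty\le Ce^{CK}\|u(t/2)\|.\label{eq:d2}
\end{gather}
\end{prop}

\begin{proof}
Let $q'$ be the conjugate exponent of $q$. At time $0$, by \eqref{eq:data} and the Gagliardo--Nirenberg inequality,
\[
G_\lambda=\int\cI\cdot\eta_\lambda\le CM\|\eta_\lambda\|^{\frac2{q'}}\|\nabla\eta_\lambda\|^{1-\frac2{q'}}\le CM\lambda^{-\frac1{q'}}G_\lambda^{\frac12}.
\]
Thus $G_\lambda(0)\le CM^2\lambda^{2\beta-1}$. The first inequality in \eqref{eq:GH} gives
\[
G_\lambda(t)+\int_0^t|u-\lambda\eta_\lambda|_\rho^2\le Ce^{CK}M^2\lambda^{2\beta-1}.
\]
This contains the bound on $\nabla\eta_\lambda$. The energy decreases, and $E\le2|u-\lambda\eta_\lambda|_\rho^2+2\lambda G_\lambda$. Choosing $\lambda=1/t$, we get $tE(t)\le\int_0^tE\le Ce^{CK}M^2t^{1-2\beta}$. Since also $E\le CM^2$, \eqref{eq:d1} follows.

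Next, integrate the second inequality in \eqref{eq:GH} from a time $s\in(t/2,t)$. Use $H_\lambda(s)\le\|\nabla u(s)\|^2$, average over $s$, and let $\lambda\to\infty$. By monotone convergence and the energy identity,
\[
\sup_{[t,T]}\|\nabla u\|^2+\int_t^T|Au|_\rho^2\le Ce^{CK}\,t^{-1}E(t/2).
\]
In particular $u$ belongs to the domain of $A$ for almost every time. Apply \eqref{eq:Lp} with $f=\rho Au$, and then H\"older's inequality in time. This bounds the second term in \eqref{eq:d2}. The third is bounded by \eqref{eq:Morrey} with $\ell=t^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

Let $\beta=\frac1q-\frac12$. Consider any weak solution on an interval $[0,T]$ on which the gap is at least $\delta/2$. We shall choose $p$ good for $\delta/2$ and such that $\beta>1/p$. Summing \eqref{eq:d2} over dyadic intervals and using \eqref{eq:d1}, we then have
\begin{equation}\label{eq:L1}
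\int_0^T\|\nabla u\|_p\,dt\le Ce^{CK}M .
\end{equation}
Let $x(t)$ and $y(t)$ be material points of two bodies. By \eqref{eq:Morrey}, the derivative of $|x-y|^{2/p}$ is bounded by $C\|\nabla u\|_p$. Hence, on $[0,T]$,
\begin{equation}\label{eq:gap}
\mathrm{gap}(t)^{\frac2p}\ge\delta^{\frac2p}-Ce^{CK}M .
\end{equation}

\emph{Case} (a). Choose $p\ge4$ with $1/p<\beta$, and take $C_q\ge2\delta_p$. The gap is at least $\delta_p$, so all the constants above depend only on $q$. Since $p_*=4$, the energy identity gives $K\le E(0)\le CM^2$. If $C_q$ is large enough, \eqref{eq:gap} shows that the gap is at least $3\delta/4$ on $[0,T]$.

\emph{Case} (b). Choose $p\in(2,4)$ good for $\delta/2$, and define $q_\delta$ by $\frac1{q_\delta}=\frac12+\frac1p$. Then $q<q_\delta$ means $\beta>1/p$. Suppose that $K\le1$. By \eqref{eq:d1} and \eqref{eq:d2},
\[
K\le CM^2+CM^{\frac p2}\int_0^\infty t^{-\frac p4}(1+t)^{-\frac{\beta p}2}\,dt .
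\]
The integral converges, because $\frac p4<1<\frac p4+\frac12<\frac p4+\frac{\beta p}2$. For $M$ small enough we conclude that $K\le1/2$ and, by \eqref{eq:gap}, that the gap is at least $3\delta/4$.

The gap and $K$ depend continuously on time. In both cases, therefore, every weak solution keeps a gap at least $3\delta/4$, and $K$ is bounded independently of $T$. Since the energy decreases, Lemma~\ref{lem:exist} extends any weak solution by time steps of a fixed length. This produces a global solution.

The estimates \eqref{eq:rates} follow from Proposition~\ref{prop:decay} and the Gagliardo--Nirenberg inequality. Finally, $h_i'$ is the mean of $u$ on $B_i$, so
\[
|\theta_i'|\le C\|\nabla u\|_p,\qquad|h_i'-h_j'|\le C\|\nabla u\|_p\,(1+|h_i-h_j|)^{1-\frac2p}.
\]
By \eqref{eq:L1}, $h_i-h_j$ is bounded, and both derivatives are integrable on $(0,\infty)$. \qed

\section{The leading term}\label{sec:profile}

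Let $u$ be a global solution as in Theorem~\ref{thm:decay}, with $\cI\in L^1\cap L^2$. Constants may now depend on $u$. The previous section provides an exponent $p\in(2,4]$, good for $\delta/2$, for which $\int_0^\infty\kappa<\infty$. So Proposition~\ref{prop:decay} applies on $(0,\infty)$ with \emph{every} $q\in(1,2)$. We fix $\eps>0$ such that
\[
\frac1p+3\eps<\frac12,
\]
and use that proposition with $\beta=\frac12-\eps$.

\subsection{Optimal decay}

\begin{prop}\label{prop:sharp}
For $0<\lambda\le1$ and $t>0$,
\begin{equation}\label{eq:rem}
\int_0^t\|\cQ_\lambda\|\le C\lambda^{-\frac1p-\eps}(1+t)^{2\eps},\qquad
\int_0^t\|u\cdot\nabla\eta_\lambda\|\le C\lambda^{-\eps}(1+t)^{\frac14+\eps}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sharp}
t^{\frac12}\|u(t)\|+t\|\nabla u(t)\|+t^{\frac12-\frac1p}\int_t^{2t}\|\nabla u\|_p\le C,\qquad
\int_0^t\|u\|_\infty\le C\log(2+t).
\end{equation}
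\end{prop}

\begin{proof}
By \eqref{eq:d1} and \eqref{eq:H2}, $\|\nabla\eta_\lambda\|+\|\nabla\eta_\lambda\|_4\le C\lambda^{-\eps}$. Let $\|g\|\le1$ and $\psi=R_\lambda g$. By \eqref{eq:res0}, \eqref{eq:Lp} and \eqref{eq:L4}, we have $\|\nabla\psi\|_p+\|\nabla\psi\|_4\le C\lambda^{-1/p}$. In \eqref{eq:Q}, we estimate $z[\psi]$ by the third bound in \eqref{eq:z} and $z[\eta_\lambda]$ by the second. This gives
\[
\|\cQ_\lambda\|\le C\lambda^{-\frac1p-\eps}\big(\|\nabla u\|+\|u\|^2\big).
\]
We also have $\|u\cdot\nabla\eta_\lambda\|\le C\lambda^{-\eps}\|u\|^{1/2}\|\nabla u\|^{1/2}$. Since $\|u\|+t^{1/2}\|\nabla u\|\le C(1+t)^{-\frac12+\eps}$, integration in time yields \eqref{eq:rem}.

At time $0$, \eqref{eq:res} gives $\langle\eta_\lambda,g\rangle=\int\cI\cdot R_\lambda g\le C\lambda^{-1/2}\|g\|$ for all $g\in L^2$. By \eqref{eq:identity},
\[
\frac12\frac d{dt}|\eta_\lambda|_\rho^2=-\|\nabla\eta_\lambda\|^2+\langle\cQ_\lambda,\eta_\lambda\rangle .
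\]
With \eqref{eq:rem} and the choice of $\eps$, we deduce that $|\eta_\lambda(t)|_\rho\le C\lambda^{-1/2}$ for $t\le1/\lambda$.

We conclude by a splitting argument, as in \cite{Sch}. The spectral theorem gives
\begin{equation}\label{eq:split}
|u-\lambda\eta_\lambda|_\rho^2\le\frac1{4\lambda}\|\nabla u\|^2 .
\end{equation}
For $t\ge1$ and $\lambda=1/t$, it follows that
\[
E\le\frac Ct+\frac t2\|\nabla u\|^2=\frac Ct-\frac t4E'.
\]
Hence $(t^4E)'\le Ct^2$ and $E\le C/t$. The other bounds in \eqref{eq:sharp} follow from \eqref{eq:d2}.
\end{proof}

\subsection{Homogenization of the initial configuration}

We use the following result, proved in \cite{DG21} for balls and in \cite{DG22} for general shapes. Let the configuration be stationary and ergodic, with gap at least $\delta$. For each symmetric trace-free matrix $\mathsf e$ there is a random field $\chi_{\mathsf e}\in H^1_{\rm loc}(\R^2)$ with two properties. First, $\nabla\chi_{\mathsf e}$ is stationary, with zero mean and finite second moment. Second, almost surely, $\mathsf ex+\chi_{\mathsf e}$ is admissible and $a(\mathsf ex+\chi_{\mathsf e},\varphi)=0$ for all compactly supported $\varphi\in\cV$. The effective viscosity is defined by
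\begin{equation}\label{eq:Abar}
\bar{\mathbb A}\mathsf e:\mathsf e'=\E\big[(\mathsf e+D(\chi_{\mathsf e})):(\mathsf e'+D(\chi_{\mathsf e'}))\big].
\end{equation}
The field $\mathsf e+D(\chi_{\mathsf e})$ has mean $\mathsf e$ and vanishes on $S$. The Cauchy--Schwarz inequality therefore gives the lower bound on $\bar{\mathbb A}$ quoted in the introduction. We write $\bar a(v,w)=2\int\bar{\mathbb A}D(v):D(w)$.

For $L\ge1$, let $\rho_L=\rho(0,L\,\cdot)$, and let $\cV_L$ be the space $\cV$ of the initial configuration shrunk by the factor $L$. Fix $\lambda>0$. For $f\in L^2$, define $\mathsf G_Lf\in\cV_L$ and the divergence-free field $\bar{\mathsf G}f\in H^1$ by
\[
\lambda\int\rho_L\,\mathsf G_Lf\cdot\varphi+a(\mathsf G_Lf,\varphi)=\int f\cdot\varphi,\qquad
\lambda\bar\rho\int\bar{\mathsf G}f\cdot\bar\varphi+\bar a(\bar{\mathsf G}f,\bar\varphi)=\int f\cdot\bar\varphi,
\]
for all $\varphi\in\cV_L$ and all divergence-free $\bar\varphi\in H^1$.

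\begin{lem}\label{lem:homog}
Almost surely, $\mathsf G_Lf\to\bar{\mathsf G}f$ in $L^2$ as $L\to\infty$, for all $\lambda>0$ and $f\in L^2$. The same holds, with $\bar\rho=1$ and $\bar{\mathbb A}=\mathrm{Id}$, if $|S(0)\cap B(0,L)|=o(L^2)$.
\end{lem}

This is a whole-plane version of the homogenization theorem of \cite{DG21}. We include a proof in Appendix~\ref{app:tech}.

\subsection{Proof of Theorem \ref{thm:profile}}

Fix a configuration for which Lemma~\ref{lem:homog} holds. For $\lambda>0$ and $L^2\ge\lambda$, set
\[
U_L(t,x)=L^2u(L^2t,Lx),\qquad\eta^L_\lambda(t,x)=\eta_{\lambda/L^2}(L^2t,Lx),\qquad\cI_L(x)=L^2\cI(Lx).
\]
By \eqref{eq:sharp}, $\|U_L(t)\|\le Ct^{-1/2}$ and $\|\nabla U_L(1)\|\le C$. The profile $\bar U$ is invariant under this scaling.

\emph{Step 1: the resolvent is a Laplace transform.} By \eqref{eq:identity} and \eqref{eq:rem},
\[
\partial_t\eta^L_\lambda=\lambda\eta^L_\lambda-U_L+F_L,\qquad
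\int_0^t\|F_L\|\le C_\lambda L^{-1+\frac2p+6\eps}(1+t)^{\frac12}.
\]
Here we used $p\le4$. The power of $L$ is negative, and $\eta_\lambda^L(t)$ stays bounded in $L^2$ as $t\to\infty$. Thus, for fixed $\lambda>0$ and $t\ge0$,
\begin{equation}\label{eq:Laplace}
\eta^L_\lambda(t)-\int_t^\infty e^{-\lambda(s-t)}U_L(s)\,ds\longrightarrow0\quad\text{in }L^2\text{ as }L\to\infty .
\end{equation}

\emph{Step 2: the initial time.} By \eqref{eq:data}, $\eta_\lambda^L(0)=\mathsf G_L\cI_L$. The inequality \eqref{eq:Lp} is scale invariant. Hence, uniformly in $L$, $\mathsf G_L$ maps $L^2$ into the space of bounded H\"older functions of exponent $\gamma=1-2/p$. Let $j_\sigma$ be a mollifier at scale $\sigma$. Since $\mathsf G_L$ is symmetric and $\int\cI_L=P$, duality gives
\[
\|\mathsf G_L(\cI_L-Pj_\sigma)\|\le C_\lambda\int|\cI(x)|\min\big(1,|x/L|^\gamma\big)\,dx+C_\lambda\sigma^\gamma .
\]
Lemma~\ref{lem:homog} applies to $Pj_\sigma$. By \eqref{eq:Ubar} and Plancherel's theorem, $\bar{\mathsf G}(Pj_\sigma)\to\int_0^\infty e^{-\lambda s}\bar U(s)\,ds$ in $L^2$ as $\sigma\to0$. We let $L\to\infty$, then $\sigma\to0$, and use \eqref{eq:Laplace} at $t=0$. This shows that
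\begin{equation}\label{eq:avg}
\int_0^\infty\zeta(s)\big(U_L(s)-\bar U(s)\big)\,ds\longrightarrow0\quad\text{in }L^2
\end{equation}
for $\zeta(s)=e^{-\lambda s}$ and every $\lambda>0$. These functions span a dense subspace of $L^1(s^{-1/2}ds)$, by the injectivity of the Laplace transform. Since $\|U_L(s)-\bar U(s)\|\le Cs^{-1/2}$, \eqref{eq:avg} holds for all $\zeta$ in that space.

\emph{Step 3: the velocity field.} By \eqref{eq:Laplace} at $t=1$ and \eqref{eq:avg},
\[
\lambda\eta^L_\lambda(1)\longrightarrow\lambda\int_1^\infty e^{-\lambda(s-1)}\bar U(s)\,ds\quad\text{in }L^2\text{ as }L\to\infty .
\]
The right-hand side tends to $\bar U(1)$ as $\lambda\to\infty$. On the other hand, \eqref{eq:split} gives $\|U_L(1)-\lambda\eta_\lambda^L(1)\|\le C\lambda^{-1/2}$, uniformly in $L$. Hence $U_L(1)\to\bar U(1)$ in $L^2$. By interpolation with the bound on $\nabla U_L(1)$, the convergence holds in $L^r$ for $2\le r<\infty$. This is \eqref{eq:profile}.

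\emph{Step 4: the bodies.} Apply \eqref{eq:Morrey} to $u-\bar U$ with $\ell=\sigma t^{1/2}$. By \eqref{eq:profile} and \eqref{eq:sharp},
\[
\limsup_{t\to\infty}\int_t^{2t}\|u-\bar U\|_\infty\le C\sigma^\gamma\qquad\text{for every }\sigma>0 .
\]
Therefore $\int_1^t\|u-\bar U\|_\infty=o(\log t)$. By \eqref{eq:sharp} again,
\begin{equation}\label{eq:log}
\sup_i|h_i(t)-h_i(0)|\le C\log(2+t).
\end{equation}
Since $\|\nabla\bar U(s)\|_\infty\le Cs^{-3/2}$, the mean of $\bar U(s)$ on $B_i(s)$ differs from $\bar U(s,0)$ by a function that is integrable on $(1,\infty)$. Thus
\[
h_i(t)=\int_1^t\bar U(s,0)\,ds+o(\log t)=\mathbb MP\log t+o(\log t),
\]
which is \eqref{eq:drift}.

Finally, in the random case the ergodic theorem shows that, almost surely, $\rho(0,L\,\cdot)$ and $(\rho\mathbf 1_S)(0,L\,\cdot)$ converge weakly-$*$ to their expectations. By \eqref{eq:log}, the same is true at time $L^2$. Together with the strong convergence of $U_L(1)$, this gives the limiting share of the kinetic energy. \qed

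\appendix
\section{Technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
We use the maps $\Theta,\cT$ based at the initial configuration. Let $(\varphi_j)$ be linearly independent, compactly supported fields of $\cV(0)\cap H^2$ whose span is dense in $\cV(0)$. We look for $u_N=\cT\sum_{j\le N}c_j(t)\varphi_j$. The bodies move with $u_N$, and we require
\[
\langle\partial_tu_N+u_N\cdot\nabla u_N,\cT\varphi_j\rangle+a(u_N,\cT\varphi_j)=0\qquad(j\le N).
\]
The initial value is the orthogonal projection of $u_0$. Only finitely many bodies move, so this is an ordinary differential system for their positions and the $c_j$. Since $\rho$ is transported by $u_N$, we have $\frac d{dt}|u_N|_\rho^2=-2\|\nabla u_N\|^2$. The velocities of the bodies are thus bounded by $C\|u_0\|$. Hence $u_N$ exists on an interval $[0,\tau]$ as in the statement, with gap at least $\delta/2$.

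Along a subsequence, each $(h_i,\theta_i)$ converges uniformly. So the maps $\Theta$ converge locally uniformly, with all their space derivatives. For each $j$, the functions $\langle u_N,\cT\varphi_j\rangle$ are bounded in $H^1(0,\tau)$, and we may assume that they converge uniformly. It follows that $\cT^{-1}u_N(t)$ converges weakly in $\cH(0)$ for every $t$, to a weakly continuous limit. With the bound in $L^2(0,\tau;H^1)$ and Rellich's theorem, $u_N$ converges strongly in $L^2(0,\tau;L^2_{\rm loc})$. Therefore the velocity of each body converges in $L^2(0,\tau)$.

We can now pass to the limit and obtain \eqref{eq:weak} for $\varphi=\zeta(t)\cT\varphi_j$, with $\zeta$ smooth. The fields $\zeta\varphi_j$ span a dense subspace of $L^2(0,\tau;\cV(0))\cap H^1(0,\tau;\cH(0))$. Since $\|u\|_4^2\in L^2(0,\tau)$, \eqref{eq:weak} extends to all test fields.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:homog}]
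We use the method of oscillating test functions \cite{Tar}. Let $\mathsf e_1,\mathsf e_2$ be an orthonormal basis of the symmetric trace-free matrices, $\chi_k=\chi_{\mathsf e_k}$ and $Y_k=\mathsf e_k+D(\chi_k)$.

\emph{Step 1: an extended stress.} By \eqref{eq:ext} and Riesz's theorem, $2\int Y_k:D(\cE_i\varphi)=\int_{B_i}\sigma_{k,i}:D(\varphi)$ for all divergence-free $\varphi\in H^1(B_i)$. We take the representative $\sigma_{k,i}$ of least $L^2$ norm, which is bounded by that of $Y_k$ near $B_i$. The field $J_k=2Y_k-\sum_i\sigma_{k,i}\mathbf 1_{B_i}$ is stationary, has finite second moment and equals $2Y_k$ outside $S$. For every compactly supported divergence-free $\varphi\in H^1$,
\begin{equation}\label{eq:J}
\int J_k:D(\varphi)=2\int Y_k:D(\Pi\varphi)=0 .
\end{equation}
By the ergodic theorem, almost surely, the dilates of $\rho$, $\nabla\chi_k$ and $J_k$ converge weakly in $L^2_{\rm loc}$ to their expectations. The dilates of $Y_k:Y_l$ do so in the sense of measures. We fix such a configuration.

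\emph{Step 2: test fields.} Let $\bar\varphi=\nabla^\perp\bar\Phi$ with $\bar\Phi\in C_c^\infty$, and write $D(\bar\varphi)=\sum_k\alpha_k\mathsf e_k$. On a ball containing the support of $\bar\Phi$, let $\Phi_k^L$ be the stream function of $L^{-1}\chi_k(L\,\cdot)$, normalized so that it and its gradient have zero mean. It tends to $0$ weakly in $H^2$, hence strongly in $H^1$. With $\Pi_L$ the rescaled version of $\Pi$, put
\[
\varphi_L=\Pi_L\nabla^\perp\Big(\bar\Phi+\sum_k\alpha_k\Phi_k^L\Big)\in\cV_L .
\]
Before projection, the strain of this field is $\sum_k\alpha_kY_k(L\,\cdot)+o(1)$ in $L^2$. As $Y_k$ vanishes on the bodies, \eqref{eq:ext} shows that the projection changes the field by $o(1)$ in $H^1$. So $\varphi_L\to\bar\varphi$ in $L^2$ and $D(\varphi_L)-\sum_k\alpha_kY_k(L\,\cdot)\to0$ in $L^2$.

\emph{Step 3: passing to the limit.} We claim that if $\psi_L\in\cV_L$ converges weakly in $H^1$ to $\bar\psi$, then
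\begin{equation}\label{eq:divcurl}
a(\psi_L,\varphi_L)\longrightarrow\bar a(\bar\psi,\bar\varphi).
\end{equation}
Since $D(\psi_L)=0$ on the bodies, $a(\psi_L,\varphi_L)=\sum_k\int\alpha_kJ_k(L\,\cdot):D(\psi_L)+o(1)$. Let $\Psi_L$ be the stream function of $\psi_L$, with zero mean on the above ball. The difference $D(\nabla^\perp(\alpha_k\Psi_L))-\alpha_kD(\psi_L)$ converges strongly in $L^2$. Applying \eqref{eq:J}, rescaled, to $\nabla^\perp(\alpha_k\Psi_L)$, we find that
\[
a(\psi_L,\varphi_L)\longrightarrow\sum_k\int\alpha_k\,\E[J_k]:D(\bar\psi).
\]
If $\psi_L$ is itself one of the test fields of Step 2, the limit is also $\bar a(\bar\psi,\bar\varphi)$, by \eqref{eq:Abar}. The two expressions therefore agree for smooth compactly supported $\bar\psi$, and by density for all $\bar\psi$. This proves \eqref{eq:divcurl}.

The fields $\psi_L=\mathsf G_Lf$ are bounded in $H^1$. Testing with $\varphi_L$ shows that they converge weakly to $\bar\psi=\bar{\mathsf G}f$. Using the equation for $\psi_L$ and \eqref{eq:divcurl}, we then obtain
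\[
\lambda\int\rho_L|\psi_L-\varphi_L|^2+a(\psi_L-\varphi_L,\psi_L-\varphi_L)\longrightarrow\lambda\bar\rho\,\|\bar\psi-\bar\varphi\|^2+\bar a(\bar\psi-\bar\varphi,\bar\psi-\bar\varphi).
\]
The limit is arbitrarily small for a suitable $\bar\varphi$, so the convergence is strong in $L^2$.

If $|S(0)\cap B(0,L)|=o(L^2)$, then $\rho_L\to1$ in $L^1_{\rm loc}$ and $\Pi_L\bar\varphi\to\bar\varphi$ in $H^1$. The last paragraph applies with $\varphi_L=\Pi_L\bar\varphi$.
\end{proof}

\section{Proof of Lemma \ref{lem:good}}\label{app:good}

We use the method of reflections in the operator form of \cite{HV,Hof}. Let $\mathsf K_i$ be the orthogonal projection of $\dot H$ onto the orthogonal complement of the fields that are rigid on $B_i$. The field $\mathsf K_iv$ has the same strain as $v$ on $B_i$, and has the least Dirichlet norm among such fields. It solves the Stokes system outside $B_i$. Comparison with $\cE_iv$ gives $\|\nabla\mathsf K_iv\|\le C\|D(v)\|_{L^2(B_i)}$. By Korn's inequality in $B_i$, and by boundary and interior regularity for the Stokes system \cite[Chapter IV]{Galdi},
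\begin{equation}\label{eq:one}
\|\nabla\mathsf K_iv\|_m\le C\|D(v)\|_{L^m(B_i)}\qquad(2\le m<\infty).
\end{equation}

Set $\mathsf L=\sum_i\mathsf K_i$. We have
\[
a(\mathsf Lv,v)=\sum_i\|\nabla\mathsf K_iv\|^2\ge2\|D(v)\|^2_{L^2(S)}\ge c\,\|\nabla(v-\Pi v)\|^2\ge c\,\|\nabla(v-\mathsf Nv)\|^2 .
\]
With \eqref{eq:one}, this shows that $\mathsf L$ is bounded and self-adjoint, has kernel $\dot\cV$, and satisfies $c\le\mathsf L\le C$ on $\dot\cV^\perp$.

Since $\varphi-\cE_i\varphi$ is rigid on $B_i$, we also have $a(\mathsf Lv,\varphi)=\sum_ia(\mathsf K_iv,\cE_i\varphi)$. By \eqref{eq:ext} and \eqref{eq:one}, this is at most $C\|D(v)\|_{L^m(S)}\|\nabla\varphi\|_{m'}$. The orthogonal projection of matrix fields onto gradients of divergence-free fields is a Calder\'on--Zygmund operator. Duality therefore gives
\begin{equation}\label{eq:Lm}
\|\nabla\mathsf Lv\|_m\le C\|D(v)\|_{L^m(S)}\qquad(2\le m<\infty),
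\end{equation}
with a constant that is uniform for $\delta\ge1$.

\emph{Arbitrary gap.} For $s>0$ small, depending only on $\delta$,
\[
\mathrm{Id}-\mathsf N=s\sum_{n\ge0}\mathsf L(\mathrm{Id}-s\mathsf L)^n .
\]
For the norm $\|\nabla\cdot\|$, the $n$-th term has norm at most $C\vartheta^n$ with $\vartheta<1$. For the norm $\|\nabla\cdot\|_4$, it has norm at most $C^{n+1}$, by \eqref{eq:Lm}. Compose with the projection above and apply the Riesz--Thorin theorem. We find that the series converges for the norm $\|\nabla\cdot\|_p$ when $p>2$ is close enough to $2$. All the constants depend only on $\delta$, so such a $p$ is good for $\delta$.

\emph{Large gap.} For large $\delta$, the balls $O_i=B(h_i,\delta/4)$ are disjoint. Each contains $B_i$ in its concentric half and meets no other body. The field $w_i=\mathsf Lv-\mathsf K_iv$ solves the homogeneous Stokes system in $O_i$. By interior regularity,
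\[
\|\nabla w_i\|_{L^m(B_i)}\le C\delta^{-\frac2m}\big(\|\nabla\mathsf Lv\|_{L^m(O_i)}+\|\nabla\mathsf K_iv\|_m\big).
\]
On $B_i$ we have $D(v-\mathsf Lv)=-D(w_i)$. Summing over $i$ and using \eqref{eq:one} and \eqref{eq:Lm},
\[
\|D(v-\mathsf Lv)\|_{L^m(S)}\le C\delta^{-\frac2m}\|D(v)\|_{L^m(S)} .
\]
Given $p$, choose $\delta_p$ so that the factor is at most $1/2$ for $m=2$ and $m=p$. By \eqref{eq:Lm}, the sequence $(\mathrm{Id}-\mathsf L)^nv$ converges in $\dot H$ and for the norm $\|\nabla\cdot\|_p$, and the gradient of its limit is bounded in $L^p$ by $C\|\nabla v\|_p$. The limit is admissible and differs from $v$ by an element of $\dot\cV^\perp$. It is therefore $\mathsf Nv$, and $p$ is good for $\delta_p$. \qed

\end{document}
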